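\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\alph{subsection}}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Hofer approximation by almost minimal Lagrangian tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for $n$ even, every Lagrangian submanifold of $\C^n$ which is Hamiltonian isotopic to the Clifford torus is a Hofer limit of embedded tori whose mean curvature tends uniformly to zero. We also prove that, for every $n\geq2$, Hofer convergence with uniformly bounded mean curvature and volume does not imply Hausdorff convergence. Both statements are false for curves. The proofs remove the folds of a Lagrangian surface by means of a Dehn twist along an immersed sphere.
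\end{abstract}

\tableofcontents

\section{Introduction and main results}

A Lagrangian submanifold can grow a long thin tentacle at almost no cost in the Hofer metric. The tentacle ends in a sharp fold, so one expects curvature bounds to prevent this. Cornea conjectured that, under a uniform bound on the second fundamental form, convergence in the usual symplectic metrics implies Hausdorff convergence. Chass\'e \cite{Ch1} proved this under an additional tameness assumption, and with no additional assumption for curves on surfaces. Quantitative estimates and compactness and finiteness theorems followed \cite{Ch2,Ch3,CL}.

The second fundamental form of a curve is also its mean curvature. Chass\'e's theorem on curves thus suggests a second generalization, in which only the mean curvature is bounded. This hypothesis is natural here, because the mean curvature represents the Maslov class and controls the derivative of the Lagrangian angle. That angle jumps by $\pi$ across a fold, so the hypothesis still forbids sharp folds.

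We show that it does not forbid tentacles. In the standard Hamiltonian isotopy classes of tori, an arbitrarily small bound on the mean curvature places no restriction at all on Hofer limits.

\subsection{Notation and definitions}

Submanifolds are smooth and embedded unless stated otherwise. We write $B_L$ for the second fundamental form of $L$, $H_L$ for its trace, and $\|H_L\|=\sup|H_L|$. The group $\Ham$ consists of compactly supported Hamiltonian diffeomorphisms. The Lagrangian Hofer distance $d_H(L,L')$ is the infimum of $\int_0^1(\max K_\tau-\min K_\tau)\,d\tau$ over the Hamiltonians whose flow takes $L$ to $L'$ \cite{Che2}. It is invariant under symplectomorphisms.

We write points of $\C^n=T^*\R^n$ as $(x,y)$, and $B_r$ for the closed ball of radius $r$ about $0$. The plane $\R^n$ is \emph{horizontal} and $i\R^n$ is \emph{vertical}. We call $f$ a \emph{potential} of the graph of $\nabla f$, and set $\varphi_u(x,y)=(x,y+\nabla u(x))$.

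\subsubsection*{Surfaces in $\C^2$}

Put $z=x_1+ix_2$ and $w=y_1-iy_2$, so that $\omega=\operatorname{Re}(dz\wedge dw)$. The words \emph{complex} and \emph{holomorphic} will always refer to $(z,w)$. Complex curves are Lagrangian and minimal. A Lagrangian plane is complex exactly when its Lagrangian angle vanishes modulo $\pi$, and a graph is complex exactly when its potential is harmonic.

For a curve $\gamma$ in the $(s,t)$-plane, let
\[
L_\gamma=\{(se,te)\mid (s,t)\in\gamma,\ e\in S^1\subset\R^2\}.
\]
The hyperbola $st=\beta$ gives the complex curve $zw=\beta$, the two-dimensional Lawlor neck \cite{La}. A round circle about $0$ gives a \emph{Clifford torus}, unitarily equivalent to a product of two equal circles. An embedded loop in $\{s>0\}$ gives a \emph{Chekanov torus} \cite{Che1}.

We use isotopy extension in the following form. Suppose that the velocity $1$-forms of a Lagrangian isotopy have compactly supported primitives $h_\tau$. Extending these functions gives a Hamiltonian isotopy inducing the given one, supported as close as we like to their supports. For closed submanifolds, $d_H\leq\int\operatorname{osc}h_\tau\,d\tau$. This applies to $L_\gamma$ when $\gamma$ moves without changing the area it encloses. The integral is then at most the area swept by $\gamma$, counted with multiplicity.

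\subsection{Flexibility under mean curvature bounds}

\begin{thm}\label{A}
Let $L\subset\C^{2m}$, $m\geq1$, be Hamiltonian isotopic to a product of $m$ Clifford or Chekanov tori of any sizes. For all $\delta,\eps>0$, there is an embedded torus $L'$, Hamiltonian isotopic to $L$, such that
\[
d_H(L,L')<\delta\qquad\text{and}\qquad\|H_{L'}\|<\eps.
\]
\end{thm}

This includes every Hamiltonian deformation of $S^1\times\dots\times S^1\subset\C^n$ for $n$ even. Our second result says that a volume bound does not restore Hausdorff convergence.

\begin{thm}\label{B}
Consider a connected symplectic $4$-manifold with a Riemannian metric which is Euclidean in some Darboux chart. Every Hamiltonian isotopy class of closed Lagrangian surfaces contains a sequence $L_k$ and an element $L_\infty$ such that
\[
d_H(L_k,L_\infty)\to0,\qquad \sup_k\big(\|H_{L_k}\|+\operatorname{Vol}(L_k)\big)<\infty,
\]
while the Hausdorff distance from $L_k$ to $L_\infty$ is bounded away from $0$. Such sequences also exist in the class of every product torus in $\C^n$, for every $n\geq2$.
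\end{thm}

The geometric input to Chass\'e's theorem on curves is a version of the ``moon in a puddle'' theorem (see \cite{PZ}): an embedded plane loop of curvature at most $1$ surrounds a unit disk. Such a loop has displacement energy at least $\pi$. This has no analogue for mean curvature in any higher dimension.

\begin{cor}
For every $n\geq2$, there is a Hamiltonian isotopy class of tori in $\C^n$ on which $\inf\|H_L\|=0$. In particular, there are Lagrangian tori with $\|H_L\|\leq1$ and arbitrarily small displacement energy.
\end{cor}

\begin{rem}
The second fundamental form is unbounded in our sequences, so they do not contradict Cornea's conjecture as stated. We do not prove Theorem \ref{A} in odd dimensions or for arbitrary Hamiltonian isotopy classes.
\end{rem}

The closest earlier examples are the oscillating graphs of \cite[Section IV]{Ch1}, whose mean curvature is unbounded. It is known that Lawlor necks can pinch while the mean curvature stays bounded, even along mean curvature flow \cite{SS}. The problem here is to join two nearly coincident sheets whose Lagrangian angles differ by $\pi$, while keeping embeddedness and the Hamiltonian isotopy class.

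Theorem \ref{A} is proved as follows.
\begin{enumerate}[label=(\roman*)]
\item We replace a fold by two copies of a Whitney sphere, attached by three holomorphic necks. The necks lie on a segment along which the sheets cross. The angle changes gradually along this segment.
\item We approximate a shear by one whose potential is harmonic away from many logarithmic poles. Each pole creates a tentacle, whose fold is removed by (i). The resulting map turns horizontal planes into almost minimal surfaces which are nearly vertical in a large ball.
\item We iterate (ii), exchanging the horizontal and vertical directions, and use the density of compositions of shears \cite{BT}.
\end{enumerate}
Step (i) uses the Dehn twist of Arnold and Seidel \cite{Se} and Lagrangian surgery \cite{LS,Po}. Letting two sheets cross along a line, instead of folding, was suggested by the translating solitons of Joyce, Lee and Tsui \cite{JLT}. The poles in (ii) come from the classical proof of Runge's theorem. Approximation by fibers also appears, in categorical form, in \cite{ABC}.

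\subsection{Structure of the paper}

Section \ref{general} states the result on folds and deduces Theorem \ref{A} and the Corollary. Section \ref{folds} proves the result on folds. Section \ref{bad} proves Theorem \ref{B}.

\section{The general proof}\label{general}

\subsection{Collapsing maps and folds}

The following maps can degenerate without creating curvature on graphs.

\begin{lem}\label{collapse}
Let $D\subset\R^2$ be a closed disk. Let $\sigma_\kappa:D\to D$, $\kappa\in[0,1]$, be a smooth family of maps which are diffeomorphisms for $\kappa>0$, and equal the identity near $\partial D$ and for $\kappa=1$. Given $\rho>0$, there is a Hamiltonian isotopy $\sigma_\kappa^*$, $\kappa\in(0,1]$, taking the graph of $\nabla f$ to that of $\nabla(f\circ\sigma_\kappa)$ whenever $|\nabla f|\leq\rho$. It is supported in $D\times\{|y|\leq2\rho\sup|d\sigma_\kappa|\}$ and has Hofer length at most $4\rho\sup|\partial_\kappa\sigma_\kappa|$. It preserves the fiber over any common fixed point of the $\sigma_\kappa$.
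\end{lem}

\begin{proof}
The cotangent lifts $(\sigma_\kappa(x),y_0)\mapsto(x,d\sigma_\kappa(x)^Ty_0)$ are generated, up to sign, by $\langle y_0,\partial_\kappa\sigma_\kappa(x)\rangle$. Multiply this by a cutoff function of $|y_0|$ equal to $1$ on $[0,\rho]$ and supported in $[0,2\rho]$.
\end{proof}

The curvature of the image of a graph is bounded in terms of the $C^3$-norm of its potential, uniformly in $\kappa$.

\begin{defn}
An \textbf{$\eta$-fold} is an annulus $L_\gamma$, where $\gamma\subset[1,4]\times[-\eta,\eta]$ is an embedded arc with both ends on $\{s=1\}$, whose part over $[1,3]$ consists of two graphs of $C^2$-norm at most $\eta$.
\end{defn}

\begin{prop}\label{fold}
There are $\Lambda\geq10$ and a compact set $Y\subset\{y_1\geq0\}\cap\operatorname{int}B_\Lambda$ with the following property. Let $Y'\subset B_\Lambda$ be a neighborhood of $Y$. If $\eta$ is small enough, then for each $\eta$-fold $F$ there is $\Theta\in\Ham(\C^2)$, supported in $Y'-B_2$, such that:
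\begin{enumerate}[label=(\roman*)]
\item the mean curvature and the area of $\Theta(F)$ are at most $\Lambda$;
\item $\|H_{\Theta(V)}\|\leq\Lambda$ whenever $V$ is \textbf{almost vertical}, that is, a Lagrangian graph $x=X(y)$ over $\{1\leq|y|\leq\Lambda\}$ with $\|X\|_{C^2}\leq1/\Lambda$;
\item $\Theta(i\R^2)$ converges smoothly to an embedded plane as $\eta\to0$.
\end{enumerate}
\end{prop}

The proof is postponed to Section \ref{folds}. Exchanging $x$ and $y$ gives the same statement for \emph{vertical} folds and \emph{almost horizontal} annuli, with $Y\subset\{x_1\geq0\}$.

\subsection{From horizontal to vertical sheets}

Fix $\alpha>0$ so small that the planes $w=\pm2\alpha z$ are almost horizontal.

\begin{defn}
A properly embedded Lagrangian surface $\Gamma\subset\C^2$ is \textbf{$r$-admissible} if:
\begin{enumerate}[label=(\alph*)]
\item over $\{|x|\leq51r\}$, it is a complex curve whose projection is a finite branched covering, with branch values on the axes $x_1x_2=0$;
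\item elsewhere it is a finite union of graphs, each of which converges to $w=0$ or $w=\pm\alpha z$, smoothly on compact sets away from $0$, when rescaled by a factor tending to $0$.
\end{enumerate}
A submanifold $L$ is \textbf{$(\rho,\eps)$-flat along a plane $P$ in $B_R$} if each point of $L\cap B_R$ is within $\rho$ of $P$, has tangent plane within $\eps$ of $P$, and satisfies $|B_L|\leq\eps$.
\end{defn}

\begin{prop}\label{convert}
Let $r\geq1$, let $\Gamma$ be $r$-admissible, and let $u\in C^\infty(\R^2)$. For all $\rho,\delta,\eps,R>0$, there is $\Psi\in\Ham(\C^2)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $d_H\big((\Psi\times\mathrm{id})L,(\varphi_u\times\mathrm{id})L\big)\leq\delta$ for all $k\geq0$ and all closed Lagrangian submanifolds $L\subset B_r\times\C^k$;
\item for all $c\in i\R^2$ with $|c|\leq\rho$, the surface $\Psi(\Gamma+c)$ has mean curvature at most $\|H_\Gamma\|+\eps$ and is $(50r,\eps)$-flat along $i\R^2$ in $B_R$.
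\end{enumerate}
\end{prop}

It will be important that the number $50r$ does not depend on $R$.

\begin{proof}
We may assume that $u$ is supported in $\{|x|\leq2r\}$. We choose $M$ large, then $N$ large, then $\ell$ small. In particular, we require $|y|\leq M/10$ on all the $\Gamma+c$ over $\{|x|\leq51r+R\}$.

\step{Step 1: a steep function.}
Choose a smooth $a:\R\to\R$ with $a(t)=t$ for $|t|\geq4r$, with $|a|\leq4r$ on $[-4r,4r]$, and with $a=O(1/N)$ on $[-r,r]$. We arrange that $|a'|\geq1$ outside finitely many intervals $[t_i-\frac1N,t_i+\frac1N]$, on which $a'=\pm N(t-t_i)$. These intervals avoid $0$ and are at least $1/N$ apart. Call their products \emph{critical squares}.

By reparametrizing each variable, replace $u$ by a function $u_N=u+O(1/N)$ which is constant on each critical square and has gradient bounded independently of $N$. Let $\chi$ be a cutoff function equal to $1$ on $[-4r,4r]$ and supported in $[-30r,30r]$, with $|\chi'|\leq1/(16r)$. Set
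\[
v=u_N+M\big[x_1+x_2+\chi(x_2)(a(x_1)-x_1)+\chi(x_1)(a(x_2)-x_2)\big].
\]
If $|x_i|\geq4r$, then $\partial_iv\geq M/2$. On $[-4r,4r]^2$, we have $v=u_N+M(a(x_1)+a(x_2))$. Thus $|\nabla v|\geq M/2$ outside the critical squares.

In a coordinate $\xi$ centered on a critical square, $v$ is a constant plus $\frac12MN(\pm\xi_1^2\pm\xi_2^2)$. At a saddle, this is harmonic. At an extremum, we modify it radially in $\{|\xi|<1/N\}$, keeping $|\nabla v|\geq M/2$, so that it is a constant plus $\pm\frac MN\log|\xi|$ for $|\xi|\leq1/(2N)$. Now
\[
v=M(x_1+x_2)+\log|\cdot|*\mu,
\]
where $\mu$ is the sum of a smooth compactly supported density and finitely many atoms of mass $\pm M/N$.

\step{Step 2: poles.}
Take a square grid of mesh $\ell$ containing the axes. Replace the density in each cell by an atom of the same mass $m_j=O(\ell^2)$ at its center $x^j$. Let $g$ be the resulting function. As $\ell\to0$, we have
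\begin{equation}\label{riemann}
g-m_j\log|x-x^j|-v\longrightarrow0\quad\text{in $C^1$ on the $j$-th cell, uniformly in $j$.}
\end{equation}
Indeed, a cell at distance $d\geq\ell$ contributes $O(\ell^3/d^2)$ to the error in the gradient, and the nearest cells contribute $O(\ell)$. The total is $O(\ell|\log\ell|)$, and the estimate for the function is similar. Away from the support of the density, $g-v\to0$ smoothly. We cut off $g-v$ over $\{50r\leq|x|\leq51r\}$.

Over $\{|x|\leq50r\}$ minus the poles, $\varphi_g(\Gamma+c)$ is a complex curve. We claim that $dw/dz\neq0$ at its points with $|w|\leq M/10$. At such a point, $|\nabla g|\leq M/5$. Let $x$ lie in the $j$-th cell.

If $|m_j|/|x-x^j|\geq M/10$, then $|x-x^j|=O(\ell^2)$. The pole contributes at least $M^2/(100|m_j|)$ to $dw/dz$. The rest of $w$ is holomorphic and bounded on the open cell, so it contributes $O(1/\ell)$, which is smaller.

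Otherwise, \eqref{riemann} gives $|\nabla v|<M/3$, so $x$ is within $1/(3N)$ of a saddle. There $g$ contributes a term of modulus $MN+o(1)$. Since $\Gamma$ is unbranched over the critical square, Cauchy's estimate bounds its contribution by $3MN/20$. This proves the claim.

The part of the curve with $|w|\leq M/10$ stays away from the poles and from $|x|=50r$. It is therefore a finite union of graphs $z=Z(w)$ with $|Z|\leq50r$. By Cauchy's estimates, these are $(50r,\eps)$-flat in $B_R$ if $M$ is large. There are no points of $B_R$ over $\{|x|\geq50r\}$, because $\nabla g$ is close to $(M,M)$ there.

\step{Step 3: caps.}
Consider a pole of mass $m\neq0$, with centered coordinate $\xi$. Let $d=\ell/4$ for a grid pole and $d=1/(4N)$ for a pole from Step 1. Over $\{|\xi|\leq d\}$, each sheet of $\varphi_g(\Gamma+c)$ has potential $m\log|\xi|+f$, with $f$ harmonic and $d|\nabla f|\leq1$.

Put $\varrho=dm^2$. Let $\sigma_\kappa$ be a fixed radial family as in Lemma \ref{collapse}, rescaled to $\{|\xi|\leq\varrho\}$, with $\sigma_\kappa(\xi)=\kappa\xi$ for $|\xi|\leq\varrho/2$. We replace the potential of each sheet by
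\[
G(|\xi|)+f\circ\sigma_\kappa,
\]
where $G(s)=m\log s$ for $s\geq\varrho/4$. We describe $G$ on $[0,\varrho/4]$ through the curve $t=|G'(s)|$. Starting from the hyperbola at height $t_0=4|m|/\varrho$, the curve continues as a graph $s=s(t)$ with $s'<0$ and with small first and second derivatives. From height $2t_0$ on, it is as $C^2$-close to the $t$-axis as we wish. It turns at a height to be chosen in Step 4, and returns to the origin along a straight line. We arrange that the area under this part of the curve is $O(|m|)$.

This replacement is realized for all sheets at once by $\varphi_{\tilde g}\circ\sigma_\kappa^*$, where $\tilde g=G+(g-m\log|\xi|)\circ\sigma_\kappa$ near each pole and $\tilde g=g$ elsewhere. The map $\sigma_\kappa^*$ has Hofer norm $O(M\max\varrho)$. Moreover, $|G|=O(|m\log\varrho|)$ on $[0,\varrho]$. This is small for both kinds of poles. By \eqref{riemann}, $\tilde g-u$ is as small as we like on $\{|x|\leq r\}$.

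On $\{\varrho/4\leq|\xi|\leq\varrho\}$, write $\xi=\varrho\tilde\xi$. Up to a constant, the new potential is $m(\log|\tilde\xi|+O(m))$ in $C^\infty$, uniformly in $\kappa$. The sheet is thus locally a graph over $y$ with second derivatives $O(\varrho^3/m^2)$, at height $|y|\geq1/(2d|m|)>M$. Its curvature is small, and it avoids $B_R$. Over $\{|\xi|\leq\varrho/4\}$, all sheets converge smoothly to the graph of $\nabla G$ as $\kappa\to0$. This graph has small curvature except where it turns, and it meets $B_R$ only in a nearly vertical plane.

\step{Step 4: folds.}
Number all the poles $x^1,x^2,\dots$. After rotating $x$ and $y$ simultaneously, their first coordinates are strictly decreasing. Choose $R_1$ very large and $R_{j+1}=2\Lambda R_j$. Let the $j$-th cap turn between heights $3R_j$ and $4R_j$. After translation by $-x^j$ and rescaling by $1/R_j$, its part above height $R_j$ is a vertical $\eta$-fold, with $\eta$ as small as we wish. Let $\Theta_j$ be the map of Proposition \ref{fold}, scaled and translated back.

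The supports of the $\Theta_j$ are disjoint and avoid $B_R\cup\varphi_u(B_r)$. The support of $\Theta_j$ misses the caps with index $i<j$, as these lie within $2R_j$ of $(x^j,0)$. It also misses those with $i>j$ if $Y'$ and $\eta$ are small enough, because it lies arbitrarily close to $\{x_1\geq x_1^j\}$. The other sheets that it meets are almost horizontal after rescaling, by (b). So once $\kappa$ is small, the mean curvature is at most $2\Lambda/R_j$ on this support.

Finally, cut off the linear function $\tilde g=M(x_1+x_2)$ at a scale much larger than all the $R_j$. This changes the mean curvature arbitrarily little. Cut off the Hamiltonian of $\varphi_{\tilde g}$ at still larger values of $|y|$, and set
\[
\Psi=\Big(\prod_j\Theta_j\Big)\circ\varphi_{\tilde g}\circ\sigma_\kappa^*.
\]
We have proved (ii). For (i), omit the identity factors. Since the $\Theta_j$ fix $\varphi_u(L)$,
\[
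d_H(\Psi L,\varphi_uL)\leq d_H(\sigma_\kappa^*L,L)+d_H(\varphi_{\tilde g}L,\varphi_uL),
\]
and both terms are small by Step 3.
\end{proof}

\subsection{A first family of tori}

\begin{prop}\label{base}
Let $\mathcal T$ be the Hamiltonian isotopy class of a Clifford or Chekanov torus, and let $\delta,\eps>0$. There are $T\in\mathcal T$ and $\rho>0$ with the following property. For all $R,\eps'>0$, some $T'\in\mathcal T$ satisfies $d_H(T,T')<\delta$ and $\|H_{T'}\|<\eps$, and is $(\rho,\eps')$-flat along $i\R^2$ in $B_R$.
\end{prop}

\begin{proof}
For small $b>0$, take the region $\{|st|\leq b\}$ in the Clifford case, and $\{b\leq st\leq2b,\ s>0\}$ in the Chekanov case. Up to the symmetry $-\mathrm{id}$, it has one horizontal and one vertical arm. Taper the horizontal arm by replacing $1/s$ with $s_0/s^2$ for $s\geq2s_0$, using a fixed rescaled interpolation on $[s_0,2s_0]$. Do the same to the vertical arm. The area is now finite, and we choose $s_0$ so that it is the area defining $\mathcal T$. Then $s_0\to\infty$ as $b\to0$. Let $\Gamma_0=L_\gamma$, where $\gamma$ is the boundary of the region.

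Consider the complex linear symplectic map
\[
E(z,w)=\big((z-w)/\sqrt{2\alpha},\ \sqrt{\alpha/2}\,(z+w)\big).
\]
It takes the coordinate axes to $w=\pm\alpha z$. For real $\beta$, the image of $zw=\beta$ has real or imaginary branch values.

Close both arms between the radii $s_0/K$ and $2s_0/K$, with a bulge that preserves their area. This gives $T_0\in\mathcal T$. Put $T=E(T_0)$ and $r=3\|E\|s_0/K$, so that $T\subset B_r$. If $K$ is large, depending only on $\alpha$, then $\Gamma=E(\Gamma_0)$ is $r$-admissible. Its mean curvature tends to $0$ with $b$. The arms have area $O(b\log K)$ beyond radius $s_0/K$. We fix $b$ so that these two quantities are much smaller than $\eps$ and $\delta$, and put $\rho=50r$.

Given $R$ and $\eps'$, apply Proposition \ref{convert} to $\Gamma$ with $u=0$ and small tolerances. We get $\Psi$, supported in some $B_{R_0}$ with $R_0\geq R+r$. Take an element of $\Ham(\C^2)$ equal to $E$ near $0$, and conjugate it by a large homothety. The result $\tilde E$ equals $E$ on $E^{-1}(B_{R_0})$, and $\tilde E(\Gamma_0)$ has small mean curvature.

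Choose $R_1$ much larger than the support of $\tilde E$, and $R_2=2\Lambda R_1$. Close the horizontal arm of $\Gamma_0$ between $3R_1$ and $4R_1$, and the vertical arm between $3R_2$ and $4R_2$, preserving their areas. This gives $T_1\in\mathcal T$. Retracting its arms while inflating the bulges of $T_0$ shows that $d_H(T_1,T_0)=O(b\log K)$.

After rescaling, the two ends of $T_1$ are $\eta$-folds with $\eta\to0$ as $R_1\to\infty$. The vertical arm is almost vertical at scale $R_1$. Proposition \ref{fold} gives maps $\Theta_1,\Theta_2$ at scales $R_1,R_2$, with disjoint supports that avoid $T_0$. Then $T'=\Psi\tilde E\Theta_1\Theta_2(T_1)$ has small mean curvature and agrees with $\Psi(\Gamma)$ in $B_{R_0}$. Finally,
\[
d_H(T',T)\leq d_H(T_1,T_0)+d_H(\Psi T,T)<\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{defn}
Let $P\subset\C^n$ be a linear Lagrangian plane. A symplectomorphism $\varphi$ is \textbf{$P$-good} if, for all $r,\rho,\delta,\eps>0$, there is $\Psi\in\Ham(\C^n)$ such that $d_H(\Psi L,\varphi L)\leq\delta$ for all closed Lagrangian submanifolds $L\subset B_r$, and $\|H_{\Psi(P+c)}\|<\eps$ for all $|c|\leq\rho$.
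\end{defn}

The identity is $P$-good. Suppose that $\Psi$ is as in the definition and is supported in $B_R$. The mean curvature of $\Psi(L)$ at a point depends continuously on the $2$-jet of $L$. By compactness, there is $\eps'>0$ such that
\begin{equation}\label{jets}
L\text{ is $(\rho,\eps')$-flat along $P$ in }B_R\quad\Longrightarrow\quad|H_{\Psi(L)}|<\eps\text{ in }B_R.
\end{equation}

\begin{lem}\label{good}
Let $n\geq2$, $P'=i\R^2\times\R^{n-2}$ and $u=u(x_1,x_2)$. If $\varphi$ is $P'$-good, then $\varphi\circ\varphi_u$ is $\R^n$-good.
\end{lem}

\begin{proof}
Fix $r\geq1$ and $\rho,\delta,\eps$. Choose $\Psi'$ for $\varphi$, using a ball containing $\varphi_u(B_r)$ and the parameters $50r+\rho$, $\delta/2$, $\eps$. Let $R\geq r$ and $\eps'<\eps/2$ be as in \eqref{jets}. Apply Proposition \ref{convert} to $\Gamma=\R^2$ with parameters $\rho,\delta/2,\eps',R$ to get $\Psi_1\in\Ham(\C^2)$.

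There is a Hamiltonian isotopy $\Psi_\tau$ from the identity to $\Psi_1$ along which all the $\Psi_\tau(\R^2+c)$, $|c|\leq\rho$, have mean curvature less than $\eps/2$. Indeed, $\lambda\Psi_1(\cdot/\lambda)$ has this property for every $\lambda\geq1$. For $\lambda$ large, so does the conjugate by this homothety of any fixed isotopy from the identity to $\Psi_1$. Concatenate the two paths.

Let $K_\tau$ generate $\Psi_\tau$, and write points of $\C^2\times\C^{n-2}$ as $(p,x',y')$. Let $\chi(x')$ be a very slowly varying cutoff function equal to $1$ for $|x'|\leq R$. Let $\hat\Psi$ be the time-one map of $\chi(x')K_{\tau\chi(x')}(p)$, cut off for large $|y'|$. Away from this last cutoff, $\hat\Psi$ preserves $x'$, acts on $p$ by $\Psi_{\chi(x')}$, and changes $y'$ by a $C^\infty$-small amount.

Each $\hat\Psi(\R^n+c)$ is thus locally $C^2$-close to the product of one of the above surfaces with a plane. It has mean curvature less than $\eps$, and it is $(50r+\rho,\eps')$-flat along $P'$ in $B_R$. By \eqref{jets}, $\Psi=\Psi'\hat\Psi$ satisfies the required mean curvature bound. For $L\subset B_r$,
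\[
d_H(\Psi L,\varphi\varphi_uL)\leq d_H(\hat\Psi L,\varphi_uL)+d_H(\Psi'\varphi_uL,\varphi\varphi_uL)\leq\delta.\qedhere
\]
\end{proof}

Write $\psi_v(x,y)=(x+\nabla v(y),y)$. The unitary map $\operatorname{diag}(i,i,1,\dots,1)$ exchanges $\R^n$ and $P'$. Conjugating Lemma \ref{good} by it, we see that if $\varphi$ is $\R^n$-good and $v=v(y_1,y_2)$, then $\varphi\psi_v$ is $P'$-good. Hence $\varphi\psi_v\varphi_u$ is $\R^n$-good. We may also conjugate by $O(n)$. Every polynomial is a linear combination of powers of linear forms, so every finite composition of polynomial shears $\varphi_u,\psi_v$ is $\R^n$-good.

We now prove the theorem, with $n=2m$. Take products of the tori of Proposition \ref{base} and rotate $i\R^n$ to $\R^n$. We get $L_0$ in the class of $L$, and $\rho>0$, with this property: for all $R,\eps'$, there is $L_1$ with $d_H(L_0,L_1)<\delta/3$ and $\|H_{L_1}\|<\eps$ which is $(\rho,\eps')$-flat along $\R^n$ in $B_R$.

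By \cite[Corollary 1.2]{BT}, every Hamiltonian diffeomorphism of $\C^n$ is a limit, smoothly on compact sets, of compositions of shears $\varphi_u,\psi_v$. These may be taken polynomial. So there is an $\R^n$-good map $\varphi$ such that $\varphi(L_0)$ is a small graph over $L$. This graph is exact, since the periods of $y\cdot dx$ agree. We may thus assume $d_H(\varphi L_0,L)<\delta/3$.

Choose $\Psi$ for $\varphi$, using a ball containing $L_0$ and the parameters $\rho,\delta/3,\eps$. Choose $R,\eps'$ as in \eqref{jets}, and then $L_1$. The torus $L'=\Psi(L_1)$ has mean curvature less than $\eps$, both inside and outside $B_R$. Moreover,
\[
d_H(L',L)\leq d_H(L_1,L_0)+d_H(\Psi L_0,\varphi L_0)+d_H(\varphi L_0,L)<\delta.
\]
This proves Theorem \ref{A}.\qed

\begin{proof}[Proof of the Corollary]
For $n$ even, use Theorem \ref{A}. For $n$ odd, use Chekanov's suspension \cite{Che1}. Translate a torus in $\C^{n-1}$ far into $\{x_1>0\}$, and replace its first coordinate $(x_1,y_1)$ by $(x_1e,y_1e)$, $e\in S^1$. The Hamiltonian isotopy class of the result depends only on that of the original torus. Its mean curvature tends to that of the original torus as the translation goes to infinity. The last assertion follows by rescaling.
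\end{proof}

\section{Removing a fold}\label{folds}

We first move the fold until it surrounds a small hole, and then apply the following local result.

\begin{defn}
An \textbf{$\eta$-hole} is an annulus $L_\gamma$, where $\gamma\subset\{s>0,\ |t|\leq\eta\}$ is a line, properly embedded in the plane, whose part over $[1,\infty)$ consists of two graphs of $C^2$-norm at most $\eta$.
\end{defn}

\begin{prop}\label{hole}
For every small $\eta>0$, there are an $\eta$-hole $\N$ and $G\in\Ham(\C^2)$, supported in $B_3$, such that the mean curvature of $G(\N)$ and the area of $G(\N)\cap B_3$ are bounded independently of $\eta$. Moreover, $G(i\R^2)$ converges smoothly to an embedded plane as $\eta\to0$.
\end{prop}

\subsection{From folds to holes}

\begin{proof}[Proof of Proposition \ref{fold}]
Let $\phi(x)=(10^4-|x-x_0|^2)^{3/2}$, with $x_0=(-10,0)$. The graphs of $\pm\nabla\phi$ form a Whitney sphere, immersed with one double point over $x_0$. Shear it by the function
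\[
-\chi\phi+K\int_0^{x_1}\chi_1(t,x_2)\,dt.
\]
Here $\chi=1$ for $|x|\leq6$ and $\chi=0$ for $|x|\geq7$, while $\chi_1\geq0$ vanishes exactly for $|x|\leq5$. For $K$ large, the resulting sphere $S$ meets $B_5$ in the horizontal disk, and $y_1>0$ on the rest of $S$. Let $f_-$ be the potential of the sheet coming from $-\phi$. After a small modification, $f_-$ is affine near $0$. Let $e$ be the point of this sheet over $0$.

Use the Darboux coordinates $(x,\xi)$ with $\xi=y-\nabla f_-(x)$. Put $Q=\{|x|\leq50,\ |\xi|\leq\xi_0\}$ and $Y=S\cup Q$. For $\xi_0$ small, $Q\subset\{y_1>0\}-B_5$. The sphere meets $Q$ in $\{\xi=0\}$ and in a second branch, which is a graph over the $\xi$-disk with $|x|\leq11$. If $\Lambda$ is large, each almost vertical $V$ meets $Y$ only in another such graph.

Apply Lemma \ref{collapse} with the $\xi$-disk as base, $\rho=11$, $|d\sigma_\kappa|\leq2$, and $\sigma_\kappa(\xi)=\kappa\xi$ near $0$. The map $\sigma_\kappa^*$ is supported in $Q$ and preserves $\{\xi=0\}$ and $\{x=0\}$. The surfaces $S_\kappa=\sigma_\kappa^*S$ and $\sigma_\kappa^*V$ have uniformly bounded curvature, and $S_\kappa$ has bounded area. In a fixed small ball about $e$, the second branch of $S_\kappa$ and all the $\sigma_\kappa^*V$ converge in $C^2$ to $\{x=0\}$.

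By a fixed homothety and translation, place the construction of Proposition \ref{hole} well inside this ball. We choose its parameter $\eta'<\eta$ much smaller than the area enclosed by the arc $\gamma$ of $F$ beyond $s=5/2$. We then choose $\kappa$ so small that the sheets just mentioned pass through the hole, and that their images under $G$ are $C^2$-close to $G(i\R^2)$.

Put polar coordinates on the sphere $S_\kappa$, with radial coordinate $s=|x|$ on the horizontal disk and $s=10-|x|$ near $e$. Extend $S_\kappa$ to a Weinstein immersion which is standard in these two places. Arcs in the $(s,t)$-plane now define annuli near $S_\kappa$. Let $\mathcal R$ be the union of:
\begin{itemize}
\item a rectangle of height $O(\eta)$ over $[2,9/2]$;
\item a rectangle of height $O(\eta')$ containing the arc of the hole near $e$, and ending just beyond its tip;
\item a very thin strip joining these two.
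\end{itemize}
The immersion is injective on the set obtained by rotating $\mathcal R$, since the double point of $S_\kappa$ lies inside the hole. The image avoids all the $\sigma_\kappa^*V$.

Choose an arc $\gamma'\subset\mathcal R$ which agrees with $\gamma$ for $s\leq5/2$ and with the hole in the ball supporting $G$. In between, it consists of two $C^2$-small graphs, as close to the axis as we wish along the thin strip. By the choice of $\eta'$, a bulge of $C^2$-size $O(\eta)$ over $[3,4]$ makes it enclose the same area as $\gamma$. An area-preserving isotopy from $\gamma$ to $\gamma'$ in $\mathcal R$ extends to $\Theta'\in\Ham(\C^2)$, supported in $Y'-B_2$ and away from the $\sigma_\kappa^*V$.

Set $\Theta=G\Theta'\sigma_\kappa^*$. Outside the ball supporting $G$, the annulus $\Theta(F)$ consists of two sheets $C^2$-close to $S_\kappa$. Inside, it consists of $G(\N)$ and two sheets $C^2$-close to $G(i\R^2)$. This gives (i). Since $\Theta(V)=G(\sigma_\kappa^*V)$ and $\Theta(i\R^2)=G(i\R^2)$, we also get (ii) and (iii).
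\end{proof}

\subsection{Ordered triples}

An \emph{ordered triple} $(A,A',C)$ consists of three embedded Lagrangian planes, any two of which meet only at one common point, the \emph{node}. We require that, in some Darboux chart at the node, $A=\{y=0\}$, $A'=\{x=0\}$, and $C$ is tangent to the graph of a negative definite matrix. The last condition then holds in every chart satisfying the first two.

Three graphs whose Hessians at the node satisfy $S_A<S_{A'}<S_C$ meet this requirement. To see this, shear so that $S_A=0$, and apply $(x,y)\mapsto(x-S_{A'}^{-1}y,y)$.

The \emph{surgery} $A\#A'$ replaces $A\cup A'$ near the node by $L_\gamma$. Here $\gamma$ lies in the closed first quadrant, avoids $0$, and agrees with the axes outside a small disk. This gives an exact Lagrangian annulus. It avoids $C$, because $x\cdot y\geq0$ on $L_\gamma$.

Up to compactly supported isotopy through disjoint exact Lagrangian submanifolds, the pair $(A\#A',C)$ is independent of the choices. Indeed, two charts differ by a germ preserving both coordinate planes. This germ deforms, through such germs, to its linear part and then to an element of $O(2)$, which preserves $L_\gamma$. Choosing charts in families, we see that a compactly supported deformation of ordered triples also gives such an isotopy.

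\subsection{Proof of Proposition \ref{hole}}

Let $h$ be a radial function with positive radial derivative off $0$, equal to $|x|^2/2$ on a large disk and affine in $|x|$ at infinity. We start from the ordered triple
\begin{equation}\label{start}
\Big(\R^2,\ \operatorname{graph}\tfrac{\eta}{1-\eta}\nabla h,\ i\R^2\Big).
\end{equation}
Its surgery, performed in an $O(2)$-equivariant linear chart, is an $O(\eta)$-hole. We will deform the triple until its surgery has bounded mean curvature. Further small parameters are chosen in the order
\[
\eta\gg\kappa\gg\eps\gg\nu\gg\nu'.
\]

\step{Step 1: five sheets through a segment.}
A fixed element of $\Ham(\C^2)$, affine on a large ball, takes \eqref{start} to a triple which has the following potentials in $B_4$:
\[
f_A=x_1+\tfrac12x_2^2,\qquad f_{A'}=f_A+\tfrac\eta2|x|^2,\qquad f_C=f_A+\tfrac12|x|^2.
\]
Take a Whitney sphere in $B_{1/2}$ with its double point at $0$, where its branches have potentials $0$ and $\frac12(3x_2^2-x_1^2)$. It is disjoint from the triple. By general position, it meets the segment $\{x=0,\ y=(t,0),\ 0\leq t\leq3\}$ only at $0$.

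Let $\chi(x_2)\in[0,1]$ be a cutoff function equal to $1$ near $0$, with small support. Take $d$ much smaller than this support, and put $Z=[-d,d]$. Let $\beta$ be supported in $[-4d,4d]$, with $\beta(x_1)=x_1$ on $Z$ and $|\beta'|<1$ off $Z$. Compose the five potentials with
\[
\sigma_\kappa(x)=\big(x_1-(1-\kappa)\chi(x_2)\beta(x_1),\ x_2\big).
\]
The modified pieces stay close to the above segment, so they meet no other part of the surfaces.

For $\kappa=0$, the differential is singular only where $x_1\in Z$ and $\chi=1$. There the five gradients are $(0,kx_2)$, with distinct values of $k$. Hence, for $\kappa=0$, all intersections and self-intersections lie on $Z$, viewed in the $x_1$-axis. In a fixed neighborhood $U\subset\C^2$ of $Z$, and for all small $\kappa$, each sheet has the form
\begin{equation}\label{product}
y_1=\text{(a function of $x_1$)},\qquad y_2=kx_2.
\end{equation}
We call the function its \emph{profile}.

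Let $\Sigma$ be the sphere obtained for $\kappa=0$. Its first branch has $k=0$ and profile $0$. Its second branch $\Sigma_2$ has $k=3$, and its profile is positive to the left of $Z$, zero on $Z$, and negative to the right.

Let $(A_0,A_0',C_0)$ be the ordered triple obtained for a small $\kappa>0$. It has $k=1,\ 1+\eta,\ 2$. Its profiles $a_0,b_0,c_0$ lie above both profiles of $\Sigma$. They satisfy
\[
a_0>b_0>c_0\ \text{ for }x_1<0,\qquad c_0>b_0>a_0\ \text{ for }x_1>0,\qquad a_0=\kappa\ \text{ on }Z.
\]
We will change these profiles by functions of size $O(\kappa)$ supported in $Z$. This is done by adding a primitive to the potential and cutting it off outside $U$. Since $\kappa\ll\eta$, no intersection appears outside $U$.

\step{Step 2: the twist.}
Fix $0<q<p<d$. Let $m\geq0$ be supported in $(0,d)$, with $m>1$ on $(q,p)$ and $m<1$ outside $[q,p]$. We take it affine near $q$ and $p$, with opposite slopes. For $\tau\in[0,1]$, let $A_\tau$ have profile $a_\tau=a_0-\tau\kappa m$. Then $a_1$ vanishes at $q$ and $p$, with slopes $-\mu$ and $\mu$, where $\mu=O(\kappa)$. Put $\lambda=\sqrt\mu$.

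Let $(\zeta_1,\zeta_2)$ be Mercator coordinates on the unit sphere $S^2$, with equator $\zeta_2=0$ and dual coordinates $(\xi_1,\xi_2)$. Parametrize $\Sigma$ by $S^2$ so that its first branch is $x=(\zeta_1,\lambda\zeta_2)$ near $Z$. We regard $Z$ also as an arc of the equator, and arrange that the other preimage $Z_2$ of the segment is at distance greater than $2$ from it.

By Weinstein's theorem, the parametrization extends to a symplectic immersion $j$ of a neighborhood of the zero section of $T^*S^2$, given near $Z$ by
\begin{equation}\label{chart}
(x_1,y_1)=\psi(\zeta_1,\xi_1),\qquad x_2=\lambda\zeta_2+\xi_2/\lambda,\qquad y_2=\xi_2/\lambda.
\end{equation}
Here $\psi$ is an area-preserving germ fixing the axis $\xi_1=0$. It is the identity away from a compact subinterval of $(0,d)$, and
\[
\psi=(\zeta_1-\xi_1/\mu,\ \xi_1)\ \text{ near }q,\qquad\psi=(\zeta_1+\xi_1/\mu,\ \xi_1)\ \text{ near }p.
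\]
In the chart \eqref{chart}, the part of $A_\tau$ with $|\xi|\leq\eps$ lies over a compact subarc of $(0,d)$ in the equator. It is empty for $\tau=0$. For $\tau=1$, it consists of the fiber disks over $q$ and $p$.

Consider the Dehn twist which moves each covector $\xi$ a distance $\theta(|\xi|)$ along its geodesic. We choose $\theta:[0,\infty)\to[0,\pi]$ smooth and nonincreasing, as follows.
\begin{itemize}
\item For $r\geq\nu/\sin1$, it is $\arcsin(\nu/r)$, cut off to $0$ between $\eps/2$ and $\eps$.
\item On $[1,\pi]$, its inverse function is $O(\nu)$ in $C^\infty$, and equals $\nu'(\pi-\theta)$ on $[2,\pi]$.
\end{itemize}
The twist extends to a symplectomorphism, antipodal on the zero section \cite{Se}. Let $L_\tau$ be obtained from $A_\tau$ by twisting the above part and mapping it back by $j$. This is a smooth family of immersed Lagrangian planes with $L_0=A_0$.

\begin{lem}\label{embedded}
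Each $(L_\tau,A_0',C_0)$ is an ordered triple. In particular, $L_\tau$ is embedded.
\end{lem}

\begin{proof}
Away from $Z$, the twisted part is $O(\nu)$-close to $\Sigma$. There $\Sigma$ is embedded and disjoint from $A_\tau$, $A_0'$ and $C_0$. It thus suffices to work near $Z$. Call the twisted points over a neighborhood of $Z_2$ the \emph{far part}, and the rest of $L_\tau$ near $Z$ the \emph{near part}.

Geodesics of length at most $\pi$ are minimizing. A twisted point of the near part has therefore traveled a distance less than $1$ from the equator. It follows that $\zeta_2\xi_2\geq0$. By \eqref{chart}, the near part lies in the wedge
\begin{equation}\label{wedge}
y_2(x_2-y_2)\geq0.
\end{equation}
A line $y_2=kx_2$ with $k>1$ meets this wedge only at $0$. So the near part can meet $\Sigma_2$, $A_0'$ or $C_0$ only in the \emph{slice} $\{x_2=y_2=0\}$.

A twisted point of the near part lies in the slice only if it has traveled along the equator, with $y_1\neq0$. It has moved to the right if $y_1>0$, and to the left if $y_1<0$. Hence the slice of the near part avoids $\{y_1=0\}$. Its lower half lies in $\{x_1<d\}$. Its upper half is the graph of $a_0$ for $x_1\leq0$, and lies on or below this graph for $x_1>0$. Comparing profiles, we see that the near part misses $\Sigma_2$ and meets $A_0'$ and $C_0$ only at the node.

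The near part does not depend on $\nu'$, whereas the far part is $O(\nu')$-close to $\Sigma_2$. By compactness, for $\nu'$ small the far part misses the near part, $A_0'$ and $C_0$. Each part is embedded, since the twist is injective and $j$ is injective near each of $Z$ and $Z_2$.
\end{proof}

\step{Step 3: sliding the node.}
The upper half of the slice of the near part of $L_1$ has two components. One follows the graph of $a_1$ down to the vicinity of $q$ and continues to the right just above the axis. It is the graph of a positive function $\ell$, since $x_1=q+\theta(y_1)-y_1/\mu$ along it near $q$. The other lies in $\{x_1>p\}$, on or below the graph of $a_0$.

Let $o_1=(q+p)/2$. For $o\in[0,o_1]$, consider pairs of profiles $(b,c)$ which agree with $(b_0,c_0)$ off $Z$, are less than $3\kappa$ on $Z$, and satisfy the following conditions.
\begin{itemize}
\item To the left of $o$, we have $\ell>b>c>0$.
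\item At $o$, we have $\ell=b=c$ and $\ell'<b'<c'$.
\item To the right of $o$, we have $c>b$, and $b$ lies above both components.
\end{itemize}
These conditions are convex and can be solved locally in $(x_1,o)$. Near $x_1=o$, take $b=\ell+\delta(x_1-o)$ and $c=\ell+2\delta(x_1-o)$ with $\delta>0$ small. A partition of unity gives a smooth family of solutions, starting from $(b_0,c_0)$ at $o=0$.

For $o=o_1$, we can take $b$ and $c$ to be $O(\kappa)$ in $C^\infty$ on $Z$. Indeed, $\ell=O(\nu)$ in $C^\infty$ near $o_1$. Using fixed cutoff functions, we pass from $(b_0,c_0)$ to tiny positive constants over $[-d,-d/2]$, then to the above solution near $o_1$, and back to $(b_0,c_0)$ before reaching $p$.

Let $A',C$ have these profiles, and decrease $\nu'$ if needed. The proof of Lemma \ref{embedded} shows that $L_1,A',C$ meet only at the point over $o$. Their Hessians there are diagonal, by the symmetry $(x_2,y_2)\mapsto-(x_2,y_2)$. The first entries are $\ell'<b'<c'$. The second entry for $L_1$ lies in $[0,1]$ by \eqref{wedge}, and the others are $1+\eta$ and $2$. We have thus moved the node to $o_1$ through ordered triples.

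\step{Step 4: making the necks holomorphic.}
Choose a function $g(x_1)$ equal to $0$ near $q$ and to $1$ near $o_1$ and $p$. Apply a fixed element of $\Ham(\C^2)$ given near $Z$ by
\[
(x_1,y_1,x_2,y_2)\mapsto\big(x_1,\ y_1+g'(x_1)y_2^2,\ x_2-2g(x_1)y_2,\ y_2\big).
\]
Where $g=1$, it changes the slope $k$ in \eqref{product} to $k/(1-2k)$. Near each of $q,o_1,p$, the sheets of $\Sigma$, $A_1$, $A'$ and $C$ are therefore still graphs with potentials bounded in $C^\infty$. The same is true of all sheets of $L_1$ near $o_1$.

Next, apply Lemma \ref{collapse} in three fixed small disks about these points. We use maps equal to $(x_1,\lambda x_2)$ near $q$ and $p$, and to $(x_1,\lambda_0x_2)$ near $o_1$. The number $\lambda_0\in(0,1)$ will be chosen in Step 5. Let $\Phi$ be the composition of all the maps of this step. The images of $\Sigma$, $A_1$, $A'$ and $C$ have curvature and local area bounded independently of all the parameters. The same holds for $\Phi(L_1)$ near $o_1$.

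In the chart \eqref{chart}, put $\zeta=\zeta_1+i\zeta_2$ and $\varpi=\xi_1-i\xi_2$. Since $\lambda^2=\mu$, the map $\Phi\circ j$ is
\[
(z,w)=(\zeta-\varpi/\mu,\ \varpi)\ \text{ near }q,\qquad(z,w)=(\zeta+\varpi/\mu,\ \varpi)\ \text{ near }p.
\]
Both are holomorphic. In neighborhoods of $q$ and $p$ which are independent of $\nu$, the near part of $L_1$ is given in $T^*S^2$ by the differentials of
\[
\nu\log\tan\tfrac12\operatorname{dist}(\cdot,q)\qquad\text{and}\qquad\nu\log\tan\tfrac12\operatorname{dist}(\cdot,p).
\]
These functions are harmonic, and Mercator coordinates are conformal. So the corresponding pieces of $\Phi(L_1)$ are complex curves, with zero mean curvature and bounded area.

The rest of $L_1$ converges smoothly, as $\nu\to0$, to pieces of $A_1$ and of two copies of $\Sigma$. Hence, for $\nu$ small, $\Phi(L_1)$ has uniformly bounded mean curvature and local area.

\step{Step 5: the last neck.}
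At the node, the Hessians of $\Phi(L_1)$ and $\Phi(A')$ are
\[
\operatorname{diag}(\ell',\lambda_0^2k_1)\quad\text{and}\quad\operatorname{diag}(b',\lambda_0^2k_2),\qquad k_1=O(\nu),\quad k_2=-1+O(\eta).
\]
Here $\ell'<b'$ and both are $O(\kappa)$. The Lagrangian angle of a graph is the sum of the arctangents of the eigenvalues of its Hessian. By the intermediate value theorem, the two angles agree for some $\lambda_0=O(\sqrt\kappa)$.

Make these two sheets flat near the node by cutting off the cubic remainders of their potentials at a very small scale. Third derivatives grow by at most a fixed factor, and second derivatives change arbitrarily little. The triple therefore stays ordered, and the curvature bounds persist.

After a scalar unitary rotation, both flat pieces are complex. Take a complex affine Darboux chart in which they are $\{w=0\}$ and $\{z=0\}$. Perform the surgery with the hyperbola $st=\nu''$, cut off to the axes at a small radius, and let $\nu''$ be much smaller still. The neck is complex away from the cutoff, where its curvature is as small as we like. We get an annulus $\N_1$ with uniformly bounded mean curvature and local area.

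As $\eta\to0$, the plane $C$ converges smoothly, and $\lambda,\lambda_0\to0$. Each collapsing map acts on a single graphical piece of it. Thus $C_1=\Phi(C)$ converges smoothly to an embedded plane.

\step{Step 6: making the isotopy Hamiltonian.}
We have constructed a deformation of ordered triples from \eqref{start}. It gives an isotopy $(\N_\tau,C_\tau)$ of disjoint exact Lagrangian submanifolds, starting from an $O(\eta)$-hole and $i\R^2$. After a fixed homothety, it is constant outside $B_1$. There the ends of $\N_\tau$ are given by $t=0$ and $t=t_0$, with $0<t_0=O(\eta)$.

Call \emph{action} the integral of $y\cdot dx$ along a path in $\N_\tau$ from the first end to the second, both taken over $x=(1,0)$. For $\N_0$, it is $O(\eta)$. For $\N_1$, it also tends to $0$ with $\eta$. Indeed, it is unchanged by $\Phi$ and changed arbitrarily little by Step 5. We can compute it by following $A_1$ to $Z$, then the graph of $\ell$ to the node, and returning along $A'$. The outgoing and returning paths converge to the same path.

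Replace the isotopy by the following one: shrink the initial pair by a homothety, run the isotopy at a very small scale, and expand the final pair. Throughout, the action is bounded by a number $\eta_1\geq t_0$ which tends to $0$ with $\eta$.

Over $s\geq1$, the second end is now the graph of a constant in $(0,t_0]$. Change this function on $(1,\infty)$ to a positive function equal to $t_0$ for $s\geq2$. Choose its integral over $[1,2]$ so that the action, measured over $x=(2,0)$, is always $10\eta_1$. At both ends of the isotopy, this function can be taken $O(\eta_1)$ in $C^2$.

The isotopy is now constant over $\{|x|\geq2\}$ and outside a compact subset of $\operatorname{int}B_3$. Since the action is constant, the primitives of its velocity forms can be taken to vanish on both ends of the annulus, as well as on the end of the plane. Isotopy extension gives $G$. The initial annulus is an $O(\eta_1)$-hole, so renaming the parameter completes the proof.\qed

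\section{Sequences of bounded volume}\label{bad}

We finish with the proof of Theorem \ref{B}, which needs only one pole. For small $m>0$, let $u_m$ be a radial function supported in $\{|x|\leq1/2\}$, described by the curve $t=u_m'(s)$. This curve is the hyperbola $st=m$ for $m/3\leq s\leq1/4$, cut off over $[1/4,1/2]$. It turns between heights $3$ and $4$ and returns to $0$ along a straight line. Then $\operatorname{osc}u_m=O(m|\log m|)$.

The part of $\varphi_{u_m}(\R^2)$ with $|y|\leq1$ consists of flat pieces, a piece of a complex curve, and a graph which is $O(m)$ in $C^\infty$. The part with $|y|\geq1$ is a vertical $O(m)$-fold. Let $\Theta_m$ be given by Proposition \ref{fold}. The planes
\[
P_m=\Theta_m\varphi_{u_m}(\R^2)
\]
agree with $\R^2$ outside $B_\Lambda$, and have uniformly bounded mean curvature and area inside it.

The plane $P_m$ is obtained from $\Theta_m(\R^2)$ by a Hamiltonian isotopy in $B_\Lambda$ of Hofer length $O(m|\log m|)$. By Proposition \ref{fold}(iii), $\Theta_m(\R^2)$ converges smoothly to an embedded plane $P_0$. For $m$ small, it is the graph over $P_0$ of the differential of a small compactly supported function. Hence $P_0$ is Hamiltonian isotopic to $\R^2$, and $P_m\to P_0$ in the Hofer metric. On the other hand, $P_0\cap B_2$ is horizontal, while $P_m$ contains points converging to the vertical unit circle. These points stay at distance at least $1/2$ from $P_0$.

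Now let $L$ be a closed Lagrangian surface as in the theorem. After a Hamiltonian isotopy, it meets a small Euclidean Darboux ball in the horizontal disk. Insert the above construction there, after a fixed rescaling. This proves the first assertion. For a product torus in $\C^n$, apply it to the first two factors and multiply by the remaining circles.\qed

\begin{rem}
By the Gauss equation and the Gauss--Bonnet theorem, $\int|B_{L_k}|^2$ is also bounded along these sequences of surfaces. Thus the pointwise bound in Cornea's conjecture cannot be replaced by this scale-invariant integral bound, even together with bounds on the area and the mean curvature.
\end{rem}

\end{document}
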